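\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S^2}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Global well-posedness of the cubic NLS on the two-sphere]
{Short-time bilinear estimates, large-data $L^4$ bound, and global
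well-posedness of the cubic NLS on $\mathbb S^2$ for $s>\frac13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing cubic nonlinear Schr\"odinger equation (NLS) on the
round two-sphere is globally well-posed in $H^s$ for every $s>\frac13$, for data
of any size. The same holds in the focusing case below the mass of the ground
state. The range in the literature is $s>\frac23$, while the local theory of
Burq, G\'erard, and Tzvetkov covers $s>\frac14$. The main tool is the
Clebsch--Gordan method of Deng, Zhang, and Zhao. We apply it to a whole resonant
sum at a fixed output frequency, which gives bilinear Strichartz estimates on all
time scales between the semiclassical one and the period of the flow. We combine
these with a large-data $L^4$ bound on almost semiclassical intervals, deduced
from Dodson's theorems in the plane, and with an almost conserved energy.
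\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\bS$ be the unit sphere in $\R^3$. This paper concerns rough solutions of
the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u=\cN(u):=\pm|u|^2u,\\
u(0)=u_0\in H^s(\bS).
\end{cases}
\end{equation}
Smooth solutions conserve the mass $\|u\|_{L^2}^2$ and the energy
\[
\int_{\bS}|\nabla u|^2\pm\frac12\int_{\bS}|u|^4 .
\]
The equation is mass-critical. We put $M_*=\infty$ for the defocusing sign $+$,
and $M_*=\|\mathsf Q\|_{L^2(\R^2)}^2$ for the focusing sign $-$, where
$\mathsf Q\in H^1(\R^2)$ is the positive radial solution of
$\Delta\mathsf Q+\mathsf Q^3=\mathsf Q$.

Our aim is to show that solutions of mass less than $M_*$ are global at
regularities well below the energy space. Burq, G\'erard, and Tzvetkov proved
local well-posedness for $s>\frac12$ on every closed surface \cite{BGT04}, and
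for $s>\frac14$ on the sphere \cite{BGT05}. Below $\frac14$ the flow is not
uniformly continuous \cite{BGT02}, although local solutions exist for random data
\cite{BCST}. No conservation law controls the $H^s$ norm for $0<s<1$, so it is a
separate problem to decide whether these solutions can blow up.

In the plane this problem was first attacked by Bourgain \cite{Bou98}, and then
by Colliander, Keel, Staffilani, Takaoka, and Tao with the $I$-method
\cite{CKSTT02,CKSTT08}. It is now solved on $\R^2$ and on $\mathbb T^2$; see
Table~\ref{tab}. For the sphere, the best result we know in the literature is
Hani's theorem \cite{Han12b}, which gives $s>\frac23$ on every closed surface. It
says nothing about the range $s<\frac12$, where even local existence depends on
the spectrum of $\bS$. We prove global well-posedness for all $s>\frac13$. This
falls short of the local threshold: the range $\frac14<s\le\frac13$ remains open.

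The difficulty is a mismatch of time scales. A large solution of frequency
$\lambda$ can be compared with a linear wave only for a time of about
$1/\lambda$. The bilinear estimate behind the threshold $\frac14$ is an estimate
on intervals of unit length. The Euclidean bilinear estimate does hold on a
surface, but only for time $1/H$, where $H$ is the \emph{larger} of the two
frequencies \cite{Han12a}. We need estimates on the scales in between.

We obtain them from an idea of Deng, Zhang, and Zhao \cite{DZZ}. They regard a
product of two eigenfunctions on $\mathbb S^3$ as a matrix entry of a tensor
product, decompose that product into irreducible representations, and apply
Bessel's inequality. They point out that on $\mathbb S^d$ this reduces the
bilinear eigenfunction estimate to the size of the largest spherical
Clebsch--Gordan coefficient. We keep the dependence of the coefficient on the
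output frequency, and we use orthogonality only after summing over all resonant
pairs of input frequencies. A space-time estimate then becomes a weighted count
of lattice points. The weight is the reciprocal of the sine of an angle in the
triangle of frequencies, so the count distinguishes parallel from transversal
interactions.

The second ingredient is an $L^4$ bound for solutions of large mass. We deduce it
from Dodson's theorems \cite{Dod15,Dod16} by induction on the mass. This follows
the use of Euclidean profiles for energy-critical equations in
\cite{IPS12,PTW14}. The inverse Strichartz estimate it requires is modeled on
\cite{Bou98,BV07}; see \cite{Lee06,Jao20} for related results with variable
coefficients. The final argument is the $I$-method with a resonant decomposition
\cite{CKSTT08}. We run it in spaces adapted to frequency-dependent time scales,
as in \cite{IKT08,KT07}, and the bounds in these spaces play the role of the
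long-time Strichartz estimates of \cite{Dod16}.

\subsection{Statement of main results}
After multiplying $u$ by $e^{-it/4}$, we may and do take
$\Delta=\Delta_{\bS}-\frac14=-D^2$. The eigenvalues of $D\ge0$ are the numbers
$n\in\frac12+\Z_{\ge0}$, which we call \emph{frequencies}. Let $E_n$ be the
eigenspace, of dimension $2n$, and $\pi_n$ the orthogonal projection onto it. We
define the transversal part of a product by
\[
f\odot g=\sum_{|m^2+n^2-k^2|\le mn}\pi_k(\pi_mf\,\pi_ng).
\]

\begin{theorem}[Bilinear Strichartz estimates]\label{thm1}
Let $1\le K\le H$. Suppose that $g$ has frequencies in $(0,2K]$, and that $f$ has
frequencies in $[H/2,2H]$, or in $(0,2H]$ if $H=K$. Let
$\|f\|_{L^2}=\|g\|_{L^2}=1$, $u=e^{it\Delta}f$, and $v=e^{it\Delta}g$. Then for
every $\varepsilon>0$,
\begin{align}
\|uv\|^2_{L^2([0,1/K]\times\bS)}&\ls \frac KH+K^{-\frac12},\label{bil1}\\
\|uv\|^2_{L^2([0,T]\times\bS)}&\ls_\varepsilon K^\varepsilon(TK)^{\frac12}
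\qquad(1/K\le T\le1),\label{bil2}\\
\|u\odot v\|^2_{L^2([0,1]\times\bS)}&\ls_\varepsilon K^\varepsilon.\label{bil3}
\end{align}
\end{theorem}

\begin{remark}
For $K\ge H^{2/3}$, \eqref{bil1} extends the Euclidean bound $K/H$ from time $1/H$
to time $1/K$. Highest weight harmonics show that the term $K^{-1/2}$ is needed.
The case $T=1$ of \eqref{bil2} is the estimate of \cite{BGT05}.
\end{remark}

Next we state the bound for large solutions.

\begin{theorem}[Large-data $L^4$ bound]\label{thm2}
Let $M<M_*$ and $0<\delta<\frac1{10}$. There exist $C_*,\eta,\lambda_*>0$ with
the following property. Let $\lambda\ge\lambda_*$, $\kappa=\lambda^{1-\delta}$,
$\Theta=e^{\Delta/\kappa^2}$, and $T\le1/\lambda$. If $u$ is a smooth solution of
\eqref{nls} on $[0,T]$ of mass at most $M$, and
\[
\|(1-\Theta)u(0)\|_{L^2}+\|(1-\Theta)u\|_{L^4([0,T]\times\bS)}\le\eta,
\]
then $\|u\|_{L^4([0,T]\times\bS)}\le C_*$.
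\end{theorem}

These two theorems lead to our main result.

\begin{theorem}[Global well-posedness]\label{thm3}
Let $s>\frac13$, and let $u_0\in H^s(\bS)$ satisfy $\|u_0\|_{L^2}^2\le M<M_*$.
Then the local solution of \eqref{nls} extends to a global solution
$u\in C(\R;H^s(\bS))$. If $s<1$, then
\[
\|u(t)\|_{H^s}\le C\big(s,M,\|u_0\|_{H^s}\big)\,(1+|t|)^{\frac{32}{3s-1}} .
\]
\end{theorem}

\begin{remark}
Uniqueness and Lipschitz dependence on the data hold on each bounded time
interval, in the class of \cite{BGT05}. In the defocusing case there is no
restriction on the mass. We have not optimized the growth exponent.
\end{remark}

\begin{table}[htbp]
\centering
\caption{The defocusing cubic NLS in $H^s$ in two dimensions}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Geometry}&\textbf{Local theory}&\textbf{Global theory, large data}\\
\hline
$\R^2$&$s\ge0$ \cite{CW89}&$s\ge0$, Dodson \cite{Dod16}\\
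\hline
$\mathbb H^2$&$s\ge0$ \cite{AP09}&$s>4/7$, Gavrus \cite{Gav26}\\
\hline
$\mathbb T^2$&$s>0$ \cite{Bou93}&$s>0$, Herr--Kwak \cite{HK24}\\
\hline
Closed surfaces&$s>1/2$ \cite{BGT04}&$s>2/3$, Hani \cite{Han12b}\\
\hline
$\bS$&$s>1/4$ \cite{BGT05}&$s>1/3$, \emph{this paper}\\
\hline
\end{tabular}
\end{table}

\subsection{Organization of the paper}
Section~\ref{s2} introduces the function spaces and records the known results we
use. Section~\ref{s3} contains the representation theory. Theorems~\ref{thm1},
\ref{thm2}, and \ref{thm3} are proved in Sections~\ref{s4}, \ref{s5}, and
\ref{s6} respectively. Section~\ref{s7} discusses what remains open.

\subsection{Notation}
The relation $A\ls B$ means $A\le CB$, and $A\sim B$ means $A\ls B\ls A$.
Constants may depend on fixed parameters such as $s$, $M$, $\delta$, but never on
frequencies or time scales. We abbreviate $L^p(J\times\bS)$ to $L^p(J)$, and
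write $\|\cdot\|_p$ when the domain is clear. The sphere carries its area measure
and its geodesic distance $d$. The flat Laplacian on $\R^2$ is $\Delta_0$.

\section{Preliminaries}\label{s2}

\subsection{Linear estimates and function spaces}
Let $R\ge1$. The projection $\Pi$ onto frequencies at most $2R$ obeys Bernstein's
inequality $\|\Pi\|_{L^1\to L^2}=\|\Pi\|_{L^2\to L^\infty}\ls R$. The
semiclassical Strichartz estimate of \cite{BGT04}, summed over intervals of
length $1/R$, gives
\begin{equation}\label{str}
\|e^{it\Delta}\Pi f\|_{L^4(J)}\ls(1+R|J|)^{\frac14}\|f\|_2 .
\end{equation}

For a right-continuous $a:J\to L^2(\bS)$, let $\|a\|_{V^p(J)}$ be the sum of
$\sup_J\|a(t)\|_2$ and the $p$-variation of $e^{-it\Delta}a(t)$ on $J$. Then
\begin{equation}\label{interp}
\|a\|_{V^2}\ls\|a\|_{V^{4/3}}^{2/3}\|a\|_{L^\infty L^2}^{1/3}.
\end{equation}
A \emph{step solution} is a finite sum $z=\sum_i\mathbf 1_{J_i}e^{it\Delta}\phi_i$
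with disjoint intervals $J_i$. If $ia_t+\Delta a=G$, then by duality the
$p$-variation of $e^{-it\Delta}a$ equals
\begin{equation}\label{dual}
\sup\Big\{\Big|\int_J\la G,z\ra\dd t\Big|:\ z\text{ a step solution},\
\sum_i\|\phi_i\|_2^{p'}\le1\Big\}.
\end{equation}

\begin{lemma}\label{transfer}
Let $|J|\le1$. Let $B$ be a bilinear map on a pair of spectral subspaces such that
$\|B(f,g)\|_2\le C_2\|f\|_2\|g\|_2$ and
$\|B(e^{it\Delta}f,e^{it\Delta}g)\|_{L^2(J)}\le C_1\|f\|_2\|g\|_2$. Then, for
$a,b$ with values in these subspaces,
\[
\|B(a,b)\|_{L^2(J)}\ls C_1\log^2(2+C_2/C_1)\|a\|_{V^2(J)}\|b\|_{V^2(J)} .
\]
Moreover, $\|\Pi a\|_{L^4(J)}\ls(1+R|J|)^{1/4}\|a\|_{V^2(J)}$.
\end{lemma}
\begin{proof}
Normalize $a$ and $b$. By \cite[Proposition 2.5]{HHK09}, $a=\sum_{i\ge0}a^i$,
where $a^i$ is a step solution with $O(4^i)$ steps of size $O(2^{-i})$, and
likewise for $b$. Summing squares over pairs of steps gives
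$\|B(a^i,b^j)\|_{L^2(J)}\ls C_1$. The bound at fixed time gives $C_22^{-i-j}$. Sum
the minimum of the two over $i,j$. Similarly, \eqref{str} gives
$\|\Pi a^i\|_{L^4(J)}\ls2^{-i/2}(1+R|J|)^{1/4}$.
\end{proof}

\subsection{Three known results}
\begin{itemize}
\item[(A)] \emph{Local theory} \cite{BGT05}. For $s>\frac14$ and either sign,
\eqref{nls} is locally well-posed in $H^s$. The time of existence depends only on
$\|u_0\|_{H^s}$, the flow is Lipschitz on bounded sets, and higher regularity
persists.
\item[(B)] \emph{Dodson's theorems} \cite{Dod15,Dod16}. Every solution of the cubic
NLS on $\R^2$ of mass less than $M_*$ is global and belongs to
$L^4(\R\times\R^2)$.
\item[(C)] \emph{Tao's bilinear estimate} \cite{Tao03}. If $g_1,g_2\in L^2(\R^2)$
have Fourier supports of diameter $O(\mu)$ at distance $\sim\mu$ from each other,
then for $\frac53<p\le2$,
\[
\|e^{it\Delta_0}g_1\,e^{it\Delta_0}g_2\|_{L^p(\R\times\R^2)}
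\ls\mu^{2-\frac4p}\|g_1\|_2\|g_2\|_2 .
\]
\end{itemize}

\section{Analysis on the group $\mathrm{SO}(3)$}\label{s3}

\subsection{Products of eigenfunctions}
The spaces $E_n$ are the irreducible representations of $\mathrm{SO}(3)$. By the
Clebsch--Gordan theorem, $E_m\otimes E_n$ is an orthogonal sum containing one copy
of $E_k$ for each frequency $k$ with $|m-n|<k<m+n$. Let $Q_k$ be the projection
onto that copy. In particular, $\pi_k(fg)=0$ for $f\in E_m$, $g\in E_n$ unless
$m,n,k$ are the sides of a triangle.

\begin{lemma}\label{CG}
For such $m,n,k$ there is a number $w(m,n,k)\ge0$ with
\[
\|\pi_k(fg)\|_2^2=w(m,n,k)\,\|Q_k(f\otimes g)\|^2\qquad(f\in E_m,\ g\in E_n).
\]
If $\vartheta$ is the angle between the sides $m$ and $n$, then
\begin{equation}\label{weight}
w(m,n,k)\ls\frac{mn}{\sqrt{((m+n)^2-k^2)(k^2-(m-n)^2)}}=\frac1{2\sin\vartheta}.
\end{equation}
\end{lemma}
\begin{proof}
The map $f\otimes g\mapsto\pi_k(fg)$ commutes with rotations. By Schur's lemma it
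is $Q_k$ followed by a multiple of an isometry, which gives the identity. Sum the
identity over orthonormal bases of $E_m$ and $E_n$. The kernel of $\pi_n$ is
$\frac n{2\pi}\mathsf P_n(x\cdot y)$, where $\mathsf P_n$ is the Legendre
polynomial of degree $n-\frac12$. Hence
\[
w(m,n,k)=\frac{mn}{2\pi}\int_{-1}^1\mathsf P_m\mathsf P_n\mathsf P_k .
\]
Let $l_1,l_2,l_3$ be the three degrees and $2h$ their sum. By Adams' formula
\cite[Section 6.8]{AAR99}, the integral vanishes if $h\notin\Z$, and otherwise
equals
\[
\frac2{2h+1}\,\frac{\alpha_{h-l_1}\alpha_{h-l_2}\alpha_{h-l_3}}{\alpha_h},
\qquad\alpha_j=4^{-j}\binom{2j}j\sim(j+1)^{-\frac12}.
\]
Since $h-l_3+1\sim m+n-k$, and similarly for $l_1,l_2$, we obtain \eqref{weight}.
\end{proof}

\subsection{Reduction to a weighted count}
For a finite set $\mathcal A$ of triples that form triangles, put
\[
B_{\mathcal A}(f,g)=\sum_{(m,n,k)\in\mathcal A}\pi_k(\pi_mf\,\pi_ng).
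\]

\begin{proposition}\label{count}
For $0<T\le1$,
\[
\|B_{\mathcal A}(e^{it\Delta}f,e^{it\Delta}g)\|^2_{L^2([0,T])}
\ls T\sup_{\omega\in\R,\,k}\ \sum_{(m,n)\in\cR}w(m,n,k)\ \|f\|_2^2\|g\|_2^2,
\]
where
$\cR=\cR(\omega,k)=\{(m,n):(m,n,k)\in\mathcal A,\ |m^2+n^2-\omega|\le1/T\}$.
\end{proposition}
\begin{proof}
Choose a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[0,1]$ and
$\widehat\varphi$ supported in $[-1,1]$. Insert $\varphi(t/T)$, and use
Plancherel's identity in $t$ and orthogonality in $k$. The left side is at most a
constant times
\[
T^2\sum_k\int_\R\Big(\sum_{(m,n)\in\cR(\omega,k)}\|\pi_k(\pi_mf\,\pi_ng)\|_2\Big)^2
\dd\omega .
\]
By Lemma~\ref{CG} and Cauchy--Schwarz, the square is at most
$\sum_\cR w\cdot\sum_\cR\|Q_k(\pi_mf\otimes\pi_ng)\|^2$. Each pair $(m,n)$ lies in
$\cR$ for a set of $\omega$ of measure at most $2/T$. Finally, Bessel's inequality
gives $\sum_k\|Q_k(\pi_mf\otimes\pi_ng)\|^2\le\|\pi_mf\|_2^2\|\pi_ng\|_2^2$.
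\end{proof}

\section{Bilinear Strichartz estimates: Proof of Theorem \ref{thm1}}\label{s4}

We use the following standard count, which also appears in \cite{BGT05}. If
$n\le2K$ throughout $\mathcal A$, then
\begin{equation}\label{div}
\#\cR\ls_\varepsilon K^\varepsilon/T .
\end{equation}
Indeed, $m^2+n^2$ takes $O(1/T)$ values on $\cR$. A value at most $100K^4$ is taken
$O(K^\varepsilon)$ times, by the divisor bound. A larger value forces $m>9K^2$, and
then it determines $m$ and $n$.

\begin{proof}[Proof of \eqref{bil3}]
If $|m^2+n^2-k^2|\le mn$, then $|\cos\vartheta|\le\frac12$, so $w\ls1$. Apply
Proposition~\ref{count} and \eqref{div} with $T=1$.
\end{proof}

For the other two estimates we distinguish two cases. If $K\le H/100$, then
$m\sim k\sim H$, and \eqref{weight} gives
\begin{equation}\label{whl}
w\ls\frac n{\sqrt{n^2-(m-k)^2}}\le\sqrt{\frac nj},\qquad
j:=n-|m-k|\ge\frac12 .
\end{equation}

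\begin{proof}[Proof of \eqref{bil1}]
If $K>H/100$, use H\"older's inequality and \eqref{str}. Otherwise take $T=1/K$ and
fix $\omega,k$. For each $m$, the $n$ with $(m,n)\in\cR$ form an interval $Z_m$ of
half-integers on which $n^2$ varies by at most $2K$. Hence
\[
\#Z_m\cdot\max Z_m\ls\sum_{n\in Z_m}n\ls K .
\]
Put $y_m=\omega-m^2-(m-k)^2$. Since $|m-k|<2K$, these numbers are
$H/2$-separated. On $\cR$ we have $|n^2-(m-k)^2-y_m|\le K$, and so
$-K<y_m\le5K^2$.

At most one $m$ has $y_m\le2K$. By the second bound in \eqref{whl}, it contributes
$O((\#Z_m\max Z_m)^{1/2})=O(K^{1/2})$ to $\sum_\cR w$. By the first bound, every
other $m$ contributes $O(Ky_m^{-1/2})$. Therefore
\[
\sum_\cR w\ls K^{\frac12}+\sum_{1\le i\le10K^2/H}\frac K{\sqrt{iH}}
\ls K^{\frac12}+\frac{K^2}H ,
\]
and Proposition~\ref{count} gives \eqref{bil1}.
\end{proof}

\begin{proof}[Proof of \eqref{bil2}]
{\bf Case 1:} $K\le H/100$. For fixed $j$ and $k$, the pair $(m,n)$ lies on one of
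two lines. Along each of them $m^2+n^2$ changes in steps of size $\gs H\ge1/T$. So
each $j$ occurs $O(1)$ times in $\cR$. By \eqref{whl} and \eqref{div},
$\sum_\cR w\ls(K\,\#\cR)^{1/2}\ls K^\varepsilon(K/T)^{1/2}$, as required.

{\bf Case 2:} $K>H/100$. We use H\"older's inequality and a dyadic decomposition,
and treat frequencies $O(1/T)$ by \eqref{str}. It then suffices to prove
\begin{equation}\label{L4}
\|e^{it\Delta}f\|_{L^4([0,T])}^4\ls R^\varepsilon(TR)^{\frac12}\|f\|_2^4
\end{equation}
when $f$ has frequencies in $[R/2,2R]$ and $R\ge\max(4,1/T)$.

We first remove small output frequencies. Let $L_1,L_2,L_3$ be the self-adjoint
generators of rotations. They commute with $D$, and $\sum_iL_i^2=D^2-\frac14$.
Write $f=\sum_iL_i^2(D^2-\frac14)^{-1}f$, and split the $i$th term spectrally
according to whether $L_i>R/10$, $L_i<-R/10$, or $|L_i|\le R/10$. The three pieces
of the last kind have norm at most $\frac1{20}\|f\|_2$ each, so they can be
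absorbed in the best constant for \eqref{L4}. We may thus assume that $\pm L_i>R/10$
on the spectral support of $f$. Then $\pm L_i>R/5$ on that of $(e^{it\Delta}f)^2$,
so only $k>R/5$ occurs.

Now $m\sim n\sim k\sim R$, and \eqref{weight} gives
\[
w\ls R^{\frac12}\Big((k-|m-n|)^{-\frac12}+(m+n-k)^{-\frac12}\Big).
\]
Each line $m-n=\mathrm{const}$ meets $\cR$ in $O(1)$ points. So the first term
contributes $O((R\,\#\cR)^{1/2})$, as in Case 1. On the line $m+n=p$ we have
$|(m-n)^2-y_p|\le2/T$, where the numbers $y_p=2\omega-p^2$ are $R$-separated. The
$O(1)$ lines with $|y_p|\le4R$ carry $O(T^{-1/2})$ points of $\cR$, and contribute
$O((R/T)^{1/2})$. Any other line carries $O(1+T^{-1}|y_p|^{-1/2})$ points. The
lines that meet $\cR$ therefore contribute, up to a constant, at most
\[
(R\,\#\cR)^{\frac12}+\frac1T\sum_p\Big(\frac R{|y_p|}\Big)^{\frac12}(p-k)^{-\frac12}
\ls(R\,\#\cR)^{\frac12}+\frac{\log R}T ,
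\]
by Cauchy--Schwarz. Since $1/T\le(R/T)^{1/2}$, Proposition~\ref{count} and
\eqref{div} give \eqref{L4}.
\end{proof}

\section{Large-data $L^4$ bound: Proof of Theorem \ref{thm2}}\label{s5}

Throughout this section $M$ and $\delta$ are fixed, $\lambda$ is large, and
$J=[0,1/\lambda]$.

\subsection{The regularized propagator}

\begin{lemma}\label{kernel}
Fix $c>0$. If $1\le\kappa\le\lambda^{1-\delta}$, $|t|\le1/\lambda$, and
$z=c\kappa^{-2}+it$, then the kernel of $e^{z\Delta}$ is
\[
\frac1{4\pi z}e^{-d(x,y)^2/4z}+O(|z|^{2\delta-1}).
\]
\end{lemma}
\begin{proof}
We have $1/\operatorname{Re}(1/z)=c\kappa^{-2}+\kappa^2t^2/c\ls|z|^{2\delta}$. Hence
$\operatorname{Re}(1/\zeta)\gs|\zeta|^{-2\delta}$ on the whole segment
$\zeta\in(0,z]$. Take the Minakshisundaram--Pleijel parametrix
\cite[Chapter VI]{Cha84},
\[
h_\zeta=\frac{e^{-d^2/4\zeta}}{4\pi\zeta}\sum_{j=0}^4\zeta^ja_j(x,y).
\]
Here the $a_j$ are smooth and supported in $d<1$, and $a_0=1+O(d^2)$. The error
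$(\partial_\zeta-\Delta)h_\zeta$ is $\zeta^3e^{-d^2/4\zeta}$ times a smooth
function, plus cutoff terms supported away from the diagonal. On the segment the
cutoff terms are $O(|\zeta|^\infty)$, so the error is $O(|\zeta|)$ in $H^2_x$. The
operators $e^{\zeta\Delta}$ are contractions on $H^2\subset L^\infty$, so Duhamel's
formula along the segment shows that the kernel is $h_z+O(|z|^2)$. Finally,
$d^2|e^{-d^2/4z}|\ls|z|^{2\delta}$.
\end{proof}

In particular,
\begin{equation}\label{disp}
\|e^{z\Delta}\|_{L^1\to L^\infty}\ls|t|^{-1},\qquad
\|e^{z\Delta}\|_{L^{4/3}\to L^4}\ls|t|^{-\frac12}.
\end{equation}
For $\kappa=\lambda^{1-\delta}$ define
\[
\cS^cf(t)=e^{(c\kappa^{-2}+it)\Delta}f,\qquad\cS=\cS^1,\qquad
\cI G(t)=-i\int_0^te^{(\kappa^{-2}+i(t-t'))\Delta}G(t')\dd t'.
\]
By \eqref{disp}, the Hardy--Littlewood--Sobolev inequality, and $TT^*$, the maps
$\cS^c:L^2\to L^4(J)$ and $\cI:L^{4/3}(J)\to L^4(J)$ are bounded uniformly in
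$\lambda$.

\subsection{A bilinear oscillatory integral estimate}
Consider the model operator
\[
\sT f(t,x)=\frac1t\int e^{id(x,y)^2/4t}f(y)\dd y .
\]
We will use two devices repeatedly.

\emph{Freezing.} Let $f$ be supported in a ball of radius $O(\rho)$. Let
$a(\cdot,y)$ be an amplitude with $|(\rho\partial_y)^\beta a|\le A(\cdot)$ for
$|\beta|\le3$ on a ball twice as large. A Fourier series in $y$ gives, for any
kernel $k$,
\begin{equation}\label{freeze}
\Big|\int k\,a\,f\dd y\Big|\ls A\sum_{\nu\in\Z^2}\la\nu\ra^{-3}
\Big|\int k\,e_\nu f\dd y\Big|,
\end{equation}
where the functions $e_\nu(y)$ are unimodular and depend only on the ball.

\emph{Cylindrical charts.} Relative to any equator, let $x_1\in(-\pi,\pi)$ be the
longitude and $x_2\in(-1,1)$ the height. The area element is ${\rm d}x$, and the
metric is $(1-x_2^2)\,{\rm d}x_1^2+(1-x_2^2)^{-1}{\rm d}x_2^2$. Near the origin,
therefore,
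\begin{equation}\label{cyl}
d(x,y)^2=|x-y|^2+\psi(x,y),\qquad\psi\text{ smooth},\quad
|\psi|\ls|x-y|^2(x_2^2+y_2^2).
\end{equation}

\begin{lemma}\label{osc}
Let $p=\frac53+\frac\delta6$. There is $c_\delta>0$ such that the following holds
for small $\tau$. Let $r_0=\tau^{\delta/2}$, $\tau^{1/2}\le\rho\le r_0$, and
$X=\rho^2/\tau$. If $f_1,f_2$ have supports in $B(y_0,10\rho)$ at distance at least
$\rho/2$ from each other, then
\[
\|\sT f_1\,\sT f_2\|_{L^p([\tau,3\tau]\times B(y_0,r_0))}
\ls\tau^{\frac2p-1}X^{-c_\delta}\|f_1\|_2\|f_2\|_2 .
\]
\end{lemma}
\begin{proof}
Normalize $\|f_j\|_2=1$.

{\bf Case 1:} $r_0^2X\le1$. In normal coordinates at $y_0$, the function
$d(x,y)^2-|x-y|^2$ is smooth, and it vanishes to second order both on $x=0$ and on
$y=0$. After division by $t$, it and its $\rho\partial_y$ derivatives are
$O(r_0^2X)$. By \eqref{freeze} we may replace the phase by
$(|y|^2-2x\cdot y)/4t$. The integral is then a free Euclidean wave in the variables
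$(-1/4t,-x/2t)$, and this change of variables has Jacobian $\sim\tau^{-4}$. So (C)
gives the bound $\tau^{-2+4/p}\rho^{2-4/p}=\tau^{2/p-1}X^{1-2/p}$.

{\bf Case 2:} $r_0^2X>1$, that is, $X>\tau^{-\delta}$. Put
\[
\theta=X^{-\frac{1-\delta}3},\qquad r=\theta\rho,\qquad\mu=\rho/\tau .
\]
Since $X\le1/\tau$, we have $r_0^2\le X^{-\delta}$, and hence
\begin{equation}\label{cells}
\theta^3r_0^2X\le1,\qquad r\mu=\theta X\ge\tau^{-2\delta/3},\qquad r\ge\tau^{\frac12}.
\end{equation}
Cut $[\tau,3\tau]$ into intervals of length about $\theta\tau$, and fix one of them,
with left endpoint $t_0$. Choose a maximal $r/\tau$-separated set of vectors
$\xi\in T_{y_0}\bS$ with $|\xi|\le r_0/\tau$. At each time, the balls
$B(\exp_{y_0}(2t\xi),Cr)$ cover $B(y_0,r_0)$, and their fixed dilates have bounded
overlap.

For a given $\xi$, use a cylindrical chart with origin $y_0$ in which $\xi$ points
along the equator. Let $\chi_\xi=\chi_0((x-2t\xi)/r)$, where $\chi_0$ is a fixed
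bump function equal to $1$ on a large disc. Put $U_j=\chi_\xi\sT f_j$ and
$\Phi=d(x,y)^2/4t$. On the support of $\chi_\xi$, and for $|y|\ls\rho$, we have
$|x_1|\ls r_0$ and $|x_2|\ls r$. By \eqref{cyl}, $\psi$ vanishes to fourth order at
the origin and to second order on $x_2=y_2=0$. Thus $|\nabla_x\psi|\ls r_0^2\rho$,
and
\begin{equation}\label{grad}
\nabla_x\Phi=\xi-\frac y{2t_0}+O\big((\theta+r_0^2)\mu\big).
\end{equation}
All derivatives of $\Phi$ in $(x,y)$ of order at least two are $O(1/\tau)$.

Let $\Pi_j$ be the Euclidean Fourier projection onto the $\mu/100$-neighborhood of
$\xi-(\operatorname{supp}f_j)/2t_0$. The two neighborhoods are at distance
$\sim\mu$. Outside the $j$th one, \eqref{grad} gives
$|\nabla_x\Phi-\zeta|\gs\mu+|\zeta-\xi|$ for $y\in\operatorname{supp}f_j$. Rescale
$x$ by $r$ and integrate by parts repeatedly, using \eqref{cells} and
$r^2/\tau\le r\mu$. This shows that $(1-\Pi_j)U_j=O(\tau^{100})$ pointwise. There
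are $O(\tau^{-2})$ cells in all, so these errors are negligible.

Next, the eikonal equation for $\Phi$ gives
$(i\partial_t+\Delta_0)U_j=t^{-1}\int e^{i\Phi}a\,f_j\dd y$, where
\[
a=\chi_\xi\,x_2^2\Big(\frac{\Phi_{x_1}^2}{1-x_2^2}-\Phi_{x_2}^2\Big)
+2i(\nabla_x\Phi-\xi)\cdot\nabla\chi_\xi
+i\chi_\xi\Big(\Delta_0\Phi-\frac1t\Big)+\Delta_0\chi_\xi .
\]
These four terms, together with their $\rho\partial_y$ derivatives, are
$O(r^2r_0^2/\tau^2)$, $O(\mu/r)$, $O(1/\tau)$, and $O(r^{-2})$ respectively. By
\eqref{cells}, each is $O(1/(\theta\tau))$. We apply \eqref{freeze}, with the same
$e_\nu$ for all $\xi$. At each fixed time $\sT$ is uniformly bounded on $L^2$ near
$y_0$, by H\"ormander's theorem \cite[Chapter IX]{Ste93}. Bounded overlap therefore
gives
\[
\sum_\xi\Big(\|U_j(t_0)\|_2+\int\|(i\partial_t+\Delta_0)U_j\|_2\dd t\Big)^2\ls1,
\]
where the integral is over the chosen time interval.

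Write $\Pi_jU_j$ as a superposition of free waves by Duhamel's formula, apply (C),
and sum over $\xi$ by Cauchy--Schwarz. On the chosen interval this gives the bound
$\mu^{2-4/p}$. Summing $p$th powers over the $O(1/\theta)$ intervals, we obtain
\[
\theta^{-\frac1p}\mu^{2-\frac4p}=\tau^{\frac2p-1}X^{1-\frac{5+\delta}{3p}} .
\]
The exponent of $X$ is negative, because $3p=5+\delta/2$.
\end{proof}

\subsection{Euclidean frames}
For the rest of this section $n$ indexes a sequence $\lambda_n\to\infty$, and
$\kappa_n,J_n,\Theta_n,\cS_n,\cI_n$ are the corresponding objects. A \emph{frame}
is a sequence of cylindrical charts, together with times $t_n$, scales $\ell_n>0$,
and vectors $\xi_n$ along the equator, such that
\[
[t_n,t_n+\ell_n^2]\subset J_n,\qquad|\xi_n|+\ell_n^{-1}=o(\kappa_n),
\]
and the intervals $\ell_n^{-2}(J_n-t_n)$ converge to an interval $I$. In a frame we
identify a function $u$ on $J_n\times\bS$ with
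\[
(\sigma,y)\longmapsto\ell_ne^{-i\xi_n\cdot x+i|\xi_n|^2(t-t_n)}u(t,x),\qquad
t=t_n+\ell_n^2\sigma,\quad x=\ell_ny+2(t-t_n)\xi_n,
\]
extended by zero to $\R\times\R^2$. This preserves the $L^4$ norm, and the $L^2$
norm at each time. Forcing terms carry a further factor $\ell_n^2$, so that their
$L^{4/3}$ norm and the map $\cN$ are preserved too. We regard $\cS_n^c$ and $\cI_n$
as operators in these variables. Their expected limits are
\[
\cS_\infty\phi=\mathbf 1_Ie^{i\sigma\Delta_0}\phi,\qquad
\cI_\infty G=-i\mathbf 1_I\int_{\inf I}^\sigma e^{i(\sigma-\sigma')\Delta_0}
G(\sigma')\dd\sigma' .
\]

\begin{lemma}\label{frames}
Fix $c>0$ and a frame.
\begin{enumerate}
\item We have $\cS_n^c(\cS_n^c)^*\to\cS_\infty\cS_\infty^*$,
$\cI_n\to\cI_\infty$, and $\cI_n^*\to\cI_\infty^*$, strongly as operators from
$L^{4/3}$ to $L^4$.
\item If $f_n$ is bounded in $L^2$ and $G_n$ is bounded in $L^{4/3}$, then
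$\cS_n^cf_n$ and $\cI_nG_n$ are precompact in $L^3_{\rm loc}(\R\times\R^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the frame, $e^{(c\kappa_n^{-2}+i(t-t'))\Delta}$ becomes a contraction
$\Sigma_n(\sigma,\sigma')$ on $L^2(\R^2)$ with kernel $O(|\sigma-\sigma'|^{-1})$.
Fix $\sigma\ne\sigma'$ in the interior of $I$, and fix $y,y'$. Then
$|x-x'|\ls|\xi_n|\ell_n^2+\ell_n\to0$, and $d(x,x')/|t-t'|=o(\kappa_n)$. By
\eqref{cyl}, the exponent in Lemma~\ref{kernel} is
\[
\frac{i|x-x'|^2}{4(t-t')}+o(1)=\frac{i|y-y'|^2}{4(\sigma-\sigma')}
+i\xi_n\cdot(x-x')-i|\xi_n|^2(t-t')+o(1).
\]
The frame removes the two terms containing $\xi_n$. So the kernel of
$\Sigma_n(\sigma,\sigma')$ converges pointwise to that of
$e^{i(\sigma-\sigma')\Delta_0}$.

(1) For $\phi\in C_c^\infty(\R^2)$, the functions $\Sigma_n(\sigma,\sigma')\phi$
converge pointwise, and their $L^2$ norms do not exceed that of the limit. Hence
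they converge in $L^2$. Being uniformly bounded, they converge in $L^4$. Dominated
convergence, with the majorant $|\sigma-\sigma'|^{-1/2}$ from \eqref{disp}, proves
(1) on test functions. The uniform bounds extend it to $L^{4/3}$.

(2) Let $B$ be a bounded box, and consider
$\mathbf 1_B\cS_n^c(\cS_n^c)^*\mathbf 1_B$ on $L^2(B)$. The part with
$|\sigma-\sigma'|\le\varepsilon$ has norm at most $2\varepsilon$, and the rest
converges in Hilbert--Schmidt norm. So these operators converge in norm to a
compact operator. It follows that $\cS_n^cf_n$ is precompact in $L^2(B)$.

For $\cI_nG_n$, cut time into windows of length $\varepsilon$. On a window starting
at $\sigma_0$, the contribution of $\sigma'<\sigma_0$ has the form
$\cS_n^{1/2}g_n$ with $g_n$ bounded, so it is precompact. By \eqref{disp} and
Young's inequality, the remaining contributions add up to $O(\varepsilon^{1/2})$ in
$L^{4/3}_\sigma L^4_y$. Thus $\cI_nG_n$ is precompact in $L^{4/3}(B)$. Both
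sequences are bounded in $L^4$, and interpolation gives (2).
\end{proof}

\subsection{Concentration}
Call a sequence $f_n\in L^2(\bS)$ \emph{admissible} if
$\limsup\|f_n\|_2^2\le M$ and $\|(1-\Theta_n)f_n\|_2\to0$.

\begin{proposition}\label{conc}
For each $\varepsilon_0>0$ there is $c_1>0$ with the following property. If $f_n$
is admissible and $\|\cS_nf_n\|_4\ge\varepsilon_0$, then along a subsequence there
is a frame in which $\cS_nf_n\rightharpoonup\cS_\infty\phi$ weakly in $L^4$, where
$c_1\le\|\phi\|_2^2\le M$.
\end{proposition}
\begin{proof}
We drop the index $n$. Constants depend only on $\varepsilon_0,M,\delta$. After
changing $f$ by $o(1)$ in $L^2$, we can choose $1\le\kappa'=o(\kappa)$ such that
all frequencies of $f$ are $o(\kappa')$. Then $u:=\cS f$ satisfies
$\|u\|_\infty=o(\kappa')$, and $u=e^{(\kappa'^{-2}/2+it)\Delta}g$ with
$\|g\|_2\ls1$. Write $z(t)=\kappa'^{-2}+it$.

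{\bf Step 1: selecting a scale.} We use the dyadic decomposition of Keel and Tao
\cite{KT98}. For dyadic $\tau\le1/\lambda$ let
\[
B_\tau(G',G)=\iint_{\tau<t-t'\le2\tau}\la e^{z(t-t')\Delta}G'(t'),G(t)\ra
\dd t'\dd t .
\]
With $G=|u|^2u$, the $TT^*$ argument gives
$1\ls\|u\|_4^8\ls\sum_\tau|B_\tau(G,G)|$. By \eqref{disp}, and by the Strichartz
estimate on intervals of length $\tau$,
\[
|B_\tau(G',G)|\ls\min\big(\tau^{-1}\|G'\|_1\|G\|_1,\
\tau^{\frac12}\|G'\|_{4/3}\|G\|_2,\ \tau^{\frac12}\|G'\|_2\|G\|_{4/3}\big).
\]
For dyadic $h$ put $E_h=\{h/2<|u|\le h\}$, $G_h=\mathbf 1_{E_h}G$, and
$m_h=h^4|E_h|$. Then $\sum_hm_h\ls1$. Put also $b_h=|E_h|/\tau^2$ and
$[b]=\min(b,1/b)$. The three bounds give
\[
|B_\tau(G_{h'},G_h)|
\ls(m_hm_{h'})^{\frac34}\min\big(b_hb_{h'},b_h^{-1},b_{h'}^{-1}\big)^{\frac14}
\le(m_hm_{h'})^{\frac34}\big([b_h][b_{h'}]\big)^{\frac1{12}} .
\]
Among those $h$ for which $|E_h|$ has a given dyadic size, the numbers $m_h$ are
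comparable to distinct terms of a geometric sequence. Young's inequality therefore
gives
\[
\sum_{\tau,h,h'}|B_\tau(G_{h'},G_h)|^{\frac23}
\ls\sum_\tau\Big(\sum_hm_h^{\frac12}[b_h]^{\frac1{18}}\Big)^2\ls\sum_hm_h\ls1 .
\]
Hence $|B_\tau(G_{h'},G_h)|\gs1$ for some $\tau,h,h'$. This forces
$|E_h|\sim|E_{h'}|\sim\tau^2$ and $h\sim h'\sim\tau^{-1/2}$. In particular,
$\kappa'^2\tau\to\infty$.

{\bf Step 2: fixing the source.} Let $e(t')$ be the area of the slice of $E_{h'}$
at time $t'$, and let $E(t')=E_h\cap\{\tau<t-t'\le2\tau\}$. Then $\int e\ls\tau^2$
and $\int|E(t')|\dd t'\ls\tau^3$. Put
\[
\mathcal J(t')=\int_{E(t')}\big|e^{z(t-t')\Delta}\,\tau G_{h'}(t')\big|\dd x\dd t .
\]
Step 1 gives $\int\mathcal J\gs\tau^{5/2}$. The $L^1\to L^\infty$ and $L^2$ bounds
give $\mathcal J\ls\min(\tau^{-3/2}e\,|E(t')|,\ \tau e^{1/2})$. So the times with
$e\le\varepsilon\tau$ or $e\ge\tau/\varepsilon$ contribute
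$O(\varepsilon^{1/2}\tau^{5/2})$. The others form a set of measure
$O(\tau/\varepsilon)$. Thus some $t'$ has $e(t')\sim\tau$ and
$\mathcal J(t')\gs\tau^{3/2}$.

Translate time so that $t'=0$, and write $E=E(t')$ and $q=\tau G_{h'}(t')$. Then
\begin{equation}\label{source}
\|q\|_1\ls\tau^{\frac12},\qquad\|q\|_2\ls1,\qquad|E|\ls\tau^2,\qquad
\int_E|e^{z(t)\Delta}q|\gs\tau^{\frac32}.
\end{equation}

{\bf Step 3: passing to the model operator.} Apply Lemma~\ref{kernel}. Its error
contributes $o(\tau^{3/2})$ to \eqref{source}. The exponential in its main term is
$e^{id^2/4\tilde t}e^{-d^2/4r(t)^2}$, where
\[
\tilde t=t+\frac1{\kappa'^4t},\qquad
r(t)=(\kappa'^2t^2+\kappa'^{-2})^{\frac12}\sim r_1:=\kappa'\tau\le\tau^\delta .
\]
Note that ${\rm d}\tilde t/{\rm d}t\to1$.

Partition $\bS$ into cells $B$, each comparable to a ball of radius $r_1$. The
contribution $\mathcal J_B$ of $\mathbf 1_Bq$ to the main term is at most a
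constant times
\[
\tau^{\frac32}\cdot\tau^{-\frac12}\|q\|_{L^1(B)}\cdot
\tau^{-2}\int_Ee^{-c\,d(x,B)^2/r_1^2}.
\]
The last two factors each have bounded sum over $B$. Hence
$\sum_B\mathcal J_B^{1/2}\ls\tau^{3/4}$, and so some $\mathcal J_B\gs\tau^{3/2}$.
Discard the part of $E$ where $d(x,B)>Cr_1$, for a large constant $C$. Remove the
Gaussian factor by \eqref{freeze}, and rename a suitable $e_\nu\mathbf 1_Bq$ as $q$.
Since $|\sT q|\ls\tau^{-1/2}$, we find a set $E'\subset E$ within distance $Cr_1$ of
$B$ such that
\[
|E'|\gs\tau^2,\qquad|\sT q(\tilde t,x)|\gs\tau^{-\frac12}\quad\text{on }E' .
\]

{\bf Step 4: finding a tube.} Use dyadic squares in normal coordinates on $B$, down
to a side $\rho_0$ with $\rho_0^2/\tau\sim X_0$, where $X_0$ is a large constant.
Let $q_Q=\mathbf 1_Qq$. Whitney's decomposition writes $(\sT q)^2$ as a sum of
products $\sT q_Q\,\sT q_{Q'}$ of two kinds. In the first kind, $Q$ and $Q'$ are
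equal or adjacent squares of side $\rho_0$. In the second, they are nonadjacent
squares of side $\rho\ge\rho_0$ with adjacent or equal parents.

By Lemma~\ref{osc} and Cauchy--Schwarz, the terms of the second kind add up to
$O(\tau^{2/p-1}X_0^{-c_\delta})$ in $L^p$. Fix $X_0$ large. By Chebyshev's
inequality, on half of $E'$ we then have $\sum_Q|\sT q_Q|^2\gs1/\tau$, where $Q$
runs over the squares of side $\rho_0$. Since
$\sum_Q|\sT q_Q|\ls\|q\|_1/\tau\ls\tau^{-1/2}$, at each such point some $Q$ has
$|\sT q_Q|\gs\tau^{-1/2}$. This requires $\|q_Q\|_1\gs\tau^{1/2}$, which holds for
only $O(1)$ squares. So a single $Q$ works on a set $E''\subset E'$ with
$|E''|\gs\tau^2$.

In normal coordinates at the center of $Q$, the function
$(d(x,y)^2-|x|^2+2x\cdot y)/\tilde t$ has bounded $\rho_0\partial_y$ derivatives. By
\eqref{freeze},
\[
|\sT q_Q(\tilde t,x)|\ls\tau^{-1}\Psi(x/2\tilde t),\qquad
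\Psi=\sum_\nu\la\nu\ra^{-3}|\widehat{e_\nu q_Q}| .
\]
We have $\|\Psi\|_2\ls1$, and $\Psi$ has Lipschitz constant
$O(\rho_0\|q\|_1)=O(\tau)$. Hence the set $\{\Psi\gs\tau^{1/2}\}$ is covered by
$O(1)$ balls of radius $\tau^{-1/2}$. Also $\kappa'|\tilde t-t|\ls\tau^{1/2}$. So
there is $\xi$ with $|\xi|\ls\kappa'$ such that the tube
$|x-2t\xi|\ls\tau^{1/2}$ contains a subset of $E''$ of measure $\gs\tau^2$.

Take the frame with time $t'$, scale $\tau^{1/2}$, and velocity parameter $\xi$,
centered at the center of $Q$. In it, $|u|\gs1$ on a set of measure $\gs1$ inside
$[1,2]\times\{|y|\ls1\}$. By Lemma~\ref{frames}(2), a subsequence converges weakly
in $L^4$ and strongly in $L^3_{\rm loc}$ to some $W$ with
$\|W\|_{L^2([1,2]\times\R^2)}\gs1$. By Lemma~\ref{frames}(1),
$|\la W,G\ra|\le M^{1/2}\|\cS_\infty^*G\|_2$ for every $G\in L^{4/3}$. Thus
$W=\cS_\infty\phi$ with $\|\phi\|_2^2\le M$, and $\|\phi\|_2\gs1$.
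\end{proof}

\subsection{Induction on the mass}

\begin{proposition}\label{approx}
Let $f_n$ be admissible. Along a subsequence there are functions $v_n$, bounded in
$L^4(J_n)$, such that $v_n-\cS_nf_n-\cI_n\cN(v_n)\to0$ in $L^4(J_n)$.
\end{proposition}
\begin{proof}
Fix $\varepsilon_0$ so small that $v=\cS_nf_n+\cI_n\cN(v)$ can be solved by
contraction whenever $\|\cS_nf_n\|_4\le\varepsilon_0$. Let $c_1$ be given by
Proposition~\ref{conc}. We argue by induction on the least integer $j$ with
$\limsup\|f_n\|_2^2\le jc_1$. If $\|\cS_nf_n\|_4\le\varepsilon_0$ infinitely often,
there is nothing to prove; this covers $j=0$. Otherwise we work in the frame of
Proposition~\ref{conc}, with profile $\phi$.

Since $\cS_\infty$ is injective, $\cS_\infty^*$ has dense range. Choose $G_i$ with
$\cS_\infty^*G_i\to\phi$, and put $\phi_n=\cS_n^*G_{i(n)}$, where $i(n)\to\infty$
slowly enough. Lemma~\ref{frames}(1) gives
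\[
\cS_n\phi_n\to\cS_\infty\phi\text{ in }L^4,\quad\|\phi_n\|_2\to\|\phi\|_2,\quad
\la f_n,\phi_n\ra\to\|\phi\|_2^2,\quad\|(1-\Theta_n)\phi_n\|_2\to0 .
\]
For the last limit, expand $\cS_n(1-\Theta_n)^2\cS_n^*$ and use the lemma with
$c=1,\frac32,2$. Thus $g_n=f_n-\phi_n$ is admissible,
$\|g_n\|_2^2\le\|f_n\|_2^2-c_1+o(1)$, and $\cS_ng_n\rightharpoonup0$. Let $w_n$ be
the approximate solutions that the induction hypothesis provides for $g_n$.

By Lemma~\ref{frames}(2), a subsequence of $w_n$ converges weakly in $L^4$ and
strongly in $L^3_{\rm loc}$ to some $W$. Then
$\cN(w_n)\rightharpoonup\cN(W)$ in $L^{4/3}$, and Lemma~\ref{frames}(1) gives
$W=\cI_\infty\cN(W)$. The Strichartz estimate and a continuity argument from the
left end of $I$ show that $W=0$. In particular, $|w_n|^2\rightharpoonup0$ in $L^2$.

By (B) there is $V\in L^4(I\times\R^2)$ with
$V=\cS_\infty\phi+\cI_\infty\cN(V)$. (If $\inf I=-\infty$, first solve near
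$-\infty$ by contraction; the solution has mass $\|\phi\|_2^2\le M$.) Let $V_n$ be
the restriction of $V$ to the image of $J_n\times\bS$. Then $V_n\to V$ in $L^4$, and
$\|V_nw_n\|_2\to0$. Hence $\cN(V_n+w_n)-\cN(V_n)-\cN(w_n)\to0$ in $L^{4/3}$. By
Lemma~\ref{frames}(1), $v_n=V_n+w_n$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the theorem fails, there are solutions $u_n$ on $[0,T_n]\subset J_n$, with
$\lambda_n\to\infty$, for which the quantity in the hypothesis tends to $0$ and
$\|u_n\|_4\to\infty$. The data $f_n=u_n(0)$ are admissible, and Duhamel's formula
gives
\[
u_n-\cS_nf_n-\cI_n\cN(u_n)=(1-\Theta_n)u_n\to0\quad\text{in }L^4([0,T_n]).
\]
Take $v_n$ from Proposition~\ref{approx}, and let
$y(t)=\|u_n-v_n\|_{L^4([0,t])}$. Cut $[0,T_n]$ into $O(1)$ intervals
$[t_j,t_{j+1}]$ on which $\|v_n\|_4$ is small. On each of them,
\[
y(t)\le o(1)+Cy(t_j)+\tfrac12y(t)+Cy(t)^3 .
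\]
Continuity and induction on $j$ give $y(T_n)\to0$, a contradiction.
\end{proof}

\section{Almost conservation and global well-posedness: Proof of Theorem
\ref{thm3}}\label{s6}

By (A), it suffices to treat $\frac13<s<1$ and to prove the stated bound for smooth
solutions and $t\ge0$. Let $N$ be large, and put
\[
\gamma=\tfrac14\big(s-\tfrac13\big)<\tfrac16,\qquad\delta=\frac\gamma{100},\qquad
\lambda=N^{\frac23-\gamma}.
\]
Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$, and let $P_{\le R}=\chi(D/R)$. Let $F(n)=N^2F_0(n/N)$, where $F_0$ is
smooth and positive on $(0,\infty)$, equal to $x^2$ for $x\le2$, and equal to
$x^{2s}$ for $x\ge4$. The modified energy is
\[
\cE(u)=\la F(D)u,u\ra\pm\frac12\|P_{\le N}u\|_4^4 .
\]
For functions of mass at most $M$,
\begin{equation}\label{coerc}
\|u\|_{H^s}^2\ls\la F(D)u,u\ra\ls1+\cE(u)\ls1+N^{2-2s}\|u\|_{H^s}^2 .
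\end{equation}
This follows from the Gagliardo--Nirenberg inequality. In the focusing case we use
it in the form
\[
\|v\|_4^4\le\frac{2+\varepsilon}{M_*}\|v\|_2^2\|\nabla v\|_2^2
+C_\varepsilon\|v\|_2^4 .
\]
To obtain this form, apply the sharp planar inequality \cite{Wei83} to $\chi_jv$ in
small charts, where $\sum_j\chi_j^4=1$, and note that
$\sum_j\chi_j^2(x)\chi_j^2(y)\le1$.

\subsection{Frequency-dependent time scales}
From now on $H,K,L,R,K_j$ range over $\lambda,2\lambda,4\lambda,\dots$. Put
$P_\lambda=P_{\le\lambda}$, $P_K=P_{\le K}-P_{\le K/2}$ for $K>\lambda$, and
$u_K=P_Ku$. The \emph{block} $K$ is the set of frequencies in $[K/2,2K]$ if
$K>\lambda$, and in $(0,2\lambda]$ if $K=\lambda$. Define
\[
\epsilon_K=\frac\lambda K\max\Big(1,\frac KN\Big)^{1-s},\qquad
A_K=\frac{\lambda^2}K+\lambda^{\frac12},\qquad
T_K=\max\Big(\frac1\lambda,\frac{\lambda^{-\delta}}{A_K}\Big).
\]
Both $T_K$ and $K\epsilon_K$ are nondecreasing in $K$, and
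\begin{equation}\label{env}
F(K)\epsilon_K^2\sim\lambda^2;\qquad
\epsilon_H\ls H^{-\frac13-\gamma}\ \text{ and }\ A_H\sim\lambda^{\frac12}
\quad\text{for }H\gs N .
\end{equation}
Fix an interval $I$ with $|I|\le1$. For a function $a$ with frequencies in block
$K$, let
\[
\|a\|_{Y_K(I)}=\epsilon_K^{-1}\sup_{J\subset I,\ |J|\le T_K}\|a\|_{V^2(J)} .
\]
Bounded functions of $D$ are bounded for this norm. We write $a_K,b_K,c_K$ for
functions in block $K$ with $Y_K(I)$ norm $O(1)$. Put $\theta_K=\log^2\lambda$ for
$K\le N$ and $\theta_K=K^{-1/16}$ for $K>N$, so that
$\sum_K\theta_K\ls\log^3\lambda$.

\begin{lemma}\label{blocks}
Let $H\ge K\ge L$. If $J\subset I$ and $\max(|J|,T_K)\le T\le1$, then
\begin{equation}\label{B1}
\|a_Hb_K\|_{L^2(J)}\ls\theta_K\epsilon_H(TA_H)^{\frac12}.
\end{equation}
Moreover,
\begin{align}
\|a_Hb_K\|_{L^2(I)}&\ls H^\delta\epsilon_H\epsilon_K(KA_K)^{\frac14},\label{B2}\\
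\|a_H\odot b_K\|_{L^2(I)}&\ls H^\delta\epsilon_H\epsilon_KA_K^{\frac12},\label{B3}\\
\|\mathbf 1_{D\le2R}(a_Hb_Kc_L)\|_{L^2(I)}&\ls R\,\theta_L\epsilon_H^2A_H^{\frac12}.
\label{B4}
\end{align}
In \eqref{B4} any of the factors may be conjugated.
\end{lemma}
\begin{proof}
At a fixed time, both $fg$ and $f\odot g$ have $L^2$ norm $O(K\|f\|_2\|g\|_2)$ when
$g$ has frequencies at most $2K$. For $fg$ this is Bernstein's inequality. For
$f\odot g$ it follows from Lemma~\ref{CG} and Cauchy--Schwarz, since each $k$
involves $O(K^2)$ pairs $(m,n)$, all with $w\ls1$. So Lemma~\ref{transfer}
transfers Theorem~\ref{thm1} to $V^2$ with a loss of $\log^2K$.

If $K\le N$, cut $J$ into $O(TK)$ intervals of length at most $1/K\le T_K$, and
apply \eqref{bil1}. This gives \eqref{B1}, because
\[
\epsilon_K^2K\Big(\frac KH+K^{-\frac12}\Big)
=\frac{\lambda^2}H+\frac{\lambda^2}{K^{3/2}}\le A_H .
\]
If $K>N$, cut $J$ into $O(T/T_K)$ intervals of length at most $T_K$, and apply
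\eqref{bil2}. This gives \eqref{B1}, because
$\epsilon_K^2K^{1/2+\delta}\ls K^{-1/8}$ and $T_K^{-1/2}\ls\lambda^{1/2}\le A_H$.

For \eqref{B2} and \eqref{B3}, cut $I$ into $O(1/T_K)$ intervals, apply
\eqref{bil2} or \eqref{bil3}, and use $1/T_K\le\lambda^\delta A_K$.

If $K\ge H/100$, Bernstein's inequality bounds the left side of \eqref{B4} by
$R\|b_K\|_{L^\infty L^2}\|a_Hc_L\|_{L^2}$. Otherwise it vanishes unless $R\gs H$, and
then $\|b_K\|_\infty\ls K\epsilon_K\ls R\epsilon_H$. In both cases \eqref{B1} with
$T=1$ completes the proof.
\end{proof}

\subsection{Long-time bounds}

\begin{proposition}\label{long}
Let $u$ be a smooth solution on $I=[0,t_*]$, $t_*\le1$, of mass at most $M$.
Suppose that
\begin{equation}\label{hyp}
\la F(D)u(t),u(t)\ra\le\lambda^{2-20\delta}\qquad(t\in I).
\end{equation}
If $N$ is large enough, then $\|u_K\|_{Y_K(I)}\ls1$ for every $K$.
\end{proposition}
\begin{proof}
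By \eqref{hyp}, with $\Theta$ as in Theorem~\ref{thm2},
\begin{equation}\label{small}
\|u_H(t)\|_2\ls\lambda^{-10\delta}\epsilon_H\quad(H>\lambda),\qquad
\|(1-\Theta)u(t)\|_2\ls\lambda^{-9\delta}.
\end{equation}
Let $X(t)$ be the supremum of $\|u\|_{L^4(J)}$ over $J\subset[0,t]$ with
$|J|\le1/\lambda$, and let $Z(t)=\sup_{H>\lambda}\|u_H\|_{Y_H([0,t])}$. These are
continuous because $u$ is smooth, and $X(0)=0$, $Z(0)\ls\lambda^{-10\delta}$. We
assume $X(t)\le2C_*$ and $Z(t)\le\lambda^{-\delta}$, and improve both bounds.

{\bf Step 1: frequencies near $\lambda$.} Let $|J|\le1/\lambda$. We have
$\|\cN(u)\|_{L^{4/3}(J)}\ls1$, so \eqref{str} and \eqref{dual} give
\begin{equation}\label{V43}
\|u_H\|_{V^{4/3}(J)}\ls(H/\lambda)^{\frac14}\qquad(H\ge\lambda).
\end{equation}
In particular, $\|u_\lambda\|_{Y_\lambda}\ls1$. If $H>\lambda$ and $T_H=1/\lambda$,
then $H\ls\lambda^{1+\delta}$. For such $H$, \eqref{interp}, \eqref{small}, and
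\eqref{V43} give
\[
\|u_H\|_{Y_H}\ls(H/\lambda)^{\frac56}\lambda^{-\frac{10}3\delta}
\ls\lambda^{-\frac52\delta}.
\]

{\bf Step 2: higher frequencies.} Suppose that $T_H>1/\lambda$. Then
$H>\lambda^{1+\delta}$ and $T_HA_H=\lambda^{-\delta}$. Let $|J|\le T_H$. By
\eqref{dual}, it suffices to test $\cN(u)$ on $J$ against a step solution $z$ in
block $H$ with $\|z\|_{V^2}\ls1$. Expand $\cN(u)$ into blocks $K_1\ge K_2\ge K_3$.
Only $K_1\ge H/12>\lambda$ contributes, and each term is at most
$\|zu_{K_2}\|_{L^2(J)}\|u_{K_1}u_{K_3}\|_{L^2(J)}$.

By \eqref{B1} with $T=T_{\max(H,K_1)}$,
\[
\|u_{K_1}u_{K_3}\|_{L^2(J)}\ls Z\lambda^{-\delta/2}\epsilon_{K_1}\theta_{K_3}.
\]
By \eqref{B1} with $T=T_H$, applied to $\epsilon_Hz$ and $u_{K_2}$,
\[
\|zu_{K_2}\|_{L^2(J)}\ls\lambda^{-\delta/2}
\begin{cases}
\theta_{K_2},&K_2\le H,\\
\theta_H\,\epsilon_{K_2}/\epsilon_H,&K_2>H .
\end{cases}
\]
The sum over all blocks is $O(Z\lambda^{-\delta}\epsilon_H\log^6\lambda)$. Together
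with \eqref{small} and Step 1, this gives $Z\ls\lambda^{-2\delta}\log^6\lambda$.
Hence $Z\le\frac12\lambda^{-\delta}$.

{\bf Step 3: the $L^4$ norm.} Let $|J|\le1/\lambda$. By \eqref{interp},
\eqref{small}, and \eqref{V43},
$\|(1-\Theta)u_\lambda\|_{V^2(J)}\ls\lambda^{-3\delta}$. Since
$\epsilon_H\le(\lambda/H)^s$ and $s>\frac14$, Lemma~\ref{transfer} gives
\[
\|(1-\Theta)u\|_{L^4(J)}\ls\lambda^{-3\delta}
+Z\sum_{H>\lambda}(H/\lambda)^{\frac14}\epsilon_H\ls\lambda^{-\delta}.
\]
Theorem~\ref{thm2} now yields $X\le C_*$.
\end{proof}

\subsection{The increment of the modified energy}

\begin{proposition}\label{incr}
Under the hypotheses of Proposition~\ref{long},
\[
|\cE(u(t_*))-\cE(u(0))|\ls\lambda^2N^{-\gamma/2}.
\]
\end{proposition}
\begin{proof}
For a symbol $\sigma(n_1,\dots,n_4)$ define
\[
\Lambda(\sigma;f_1,\dots,f_4)=\sum_{n_1,\dots,n_4}\sigma\int_{\bS}
\pi_{n_1}f_1\,\overline{\pi_{n_2}f_2}\,\pi_{n_3}f_3\,\overline{\pi_{n_4}f_4}.
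\]
Put $\Omega=n_1^2-n_2^2+n_3^2-n_4^2$ and
$\Omega_F=F(n_1)-F(n_2)+F(n_3)-F(n_4)$. The equation gives
\begin{equation}\label{dE}
\frac{\rm d}{{\rm d}t}\cE(u)=\pm\frac i2\Lambda(\sigma;u,u,u,u)
+2\operatorname{Im}\big\la\cN(u)-\cN(P_{\le N}u),\,P_{\le N}\cN(P_{\le N}u)\big\ra,
\end{equation}
where $\sigma=\Omega_F-\Omega\prod_j\chi(n_j/N)$.

{\bf Step 1: the sextic term.} Let $\Pi_R$ be the projection onto block $R$. Only
products whose largest block is $\gs R$ contribute to $\Pi_R\cN(u)$. Summing
\eqref{B4} and using $A_H\ls\lambda$, we get
\begin{equation}\label{cubic}
\|\Pi_R\cN(u)\|_{L^2(I)}+\|\Pi_R\cN(P_{\le N}u)\|_{L^2(I)}
\ls R^{1+\delta}\epsilon_R^2\lambda^{\frac12}.
\end{equation}
Every product in $\cN(u)-\cN(P_{\le N}u)$ contains a block larger than $N/2$. By
\eqref{B4} and \eqref{env}, its projection onto block $R$ is therefore
$O(R\,N^{-2/3}\lambda^{1/4}N^\delta)$ in $L^2(I)$. Only $R\ls N$ occurs in
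\eqref{dE}, and then $R\epsilon_R\sim\lambda$. So the time integral of the sextic
term is
\[
O\big(\lambda^2\lambda^{\frac34}N^{-\frac23+3\delta}\big)
=O\big(\lambda^2N^{-\frac16+3\delta}\big).
\]

{\bf Step 2: decomposing the quartic term.} Put the four factors in blocks
$K_1,\dots,K_4$, and abbreviate $\Lambda(\cdot\,;u_{K_1},\dots,u_{K_4})$ to
$\Lambda(\cdot)$. Let $H=\max_jK_j$. If $H\le N/2$, the symbol $\sigma$ vanishes, so
we assume $H>N/2$. There are $O(\log^3H)$ choices of blocks for each $H$. It thus
suffices to prove
\begin{equation}\label{goal}
\Big|\int_I\Lambda(\sigma)\dd t\Big|\ls\lambda^2H^{-\gamma+3\delta}.
\end{equation}
By symmetry we may assume that $L:=K_4$ is the smallest block and that
$K:=K_3\le K_1$. The term vanishes unless two blocks are at least $H/12$. Hence
$K_1\ge H/12$.

Only those quadruples in the blocks with $|n_1-n_2|<n_3+n_4$ contribute. For a
symbol $q$, let $\|q\|$ be the least total variation of a measure $\nu$ on $\R^4$
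such that $q=\int e^{i\sum_j\alpha_jn_j}\dd\nu(\alpha)$ on these quadruples. This
norm is submultiplicative. It is $O(1)$ for a function of finitely many linear
forms in the $n_j$ that stay in a bounded set, provided the function has uniformly
bounded derivatives near that set. The operators $e^{i\alpha D}$ preserve the $Y_K$
norms. So any estimate from Lemma~\ref{blocks} applies to $\Lambda(q)$ at the cost
of a factor $\|q\|$.

{\bf Step 3: nonresonant symbols.} We claim that \eqref{goal} holds for every
symbol $\Omega q$ with
\begin{equation}\label{qbound}
\|q\|\ls\frac{F(H)}{H^2}\Big(\frac HN\Big)^{\frac13}.
\end{equation}
By the equation, $\frac{\rm d}{{\rm d}t}\Lambda(q)$ is $-i\Lambda(\Omega q)$ plus
four terms in which one factor $u_R$ is replaced by $\pm iP_R\cN(u)$. Integrate over
$I$. For the boundary terms, put the two largest blocks in $L^2$ and the others in
$L^\infty$. This gives $O(\|q\|(H\epsilon_H)^2\epsilon_H^2)$. In each of the four
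other terms, the remaining three factors include a block $\sim H$. By \eqref{cubic}
and \eqref{B4}, such a term is at most a constant times
\[
\|q\|\cdot R^{1+\delta}\epsilon_R^2\lambda^{\frac12}\cdot
R\,H^\delta\epsilon_H^2\lambda^{\frac14}
\le\|q\|H^{2\delta}(H\epsilon_H)^2\lambda^{\frac34}\epsilon_H^2 .
\]
By \eqref{env} and \eqref{qbound}, all these terms are
\[
O\big(\lambda^2H^{2\delta}(H/N)^{\frac13}N^{\frac12}H^{-\frac23}\big)
=O\big(\lambda^2H^{-\frac16+2\delta}\big).
\]
This proves the claim. It applies at once to $\Omega\prod_j\chi(n_j/N)$, which
vanishes unless $H\sim N$.

{\bf Step 4: the symbol $\Omega_F$.} Let $c_0=10^{-3}$.

{\bf Case a):} $K_2\le c_0H$. Then $K_1\sim K_3\sim H$ and $\Omega\sim H^2$. So
$\|\Omega_F/\Omega\|\ls F(H)/H^2$, and Step 3 applies.

In the remaining cases $K_1\sim K_2\sim H$. Write $\Omega_F=\Omega q_0+\sigma_0$,
where
\[
q_0=\frac{F(n_1)-F(n_2)}{n_1^2-n_2^2},\qquad
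\sigma_0=F(n_3)-F(n_4)-q_0\,(n_3^2-n_4^2).
\]
The divided difference $q_0$ is smooth at scale $H$, and
$\|q_0\|\ls F(H)/H^2\ls F(K)/K^2$. Hence Step 3 applies to $\Omega q_0$, and
$\|\sigma_0\|\ls F(K)$.

{\bf Case b):} $K_2>c_0H$ and $L>c_0K$. Apply \eqref{B2} to the pairs $(K_1,K)$ and
$(K_2,L)$. Since $KA_K=\lambda^2+K\lambda^{1/2}\ls H^{4/3}$, we obtain
\[
\Big|\int_I\Lambda(\sigma_0)\dd t\Big|
\ls H^{2\delta}F(K)\epsilon_K^2\,\epsilon_H^2(KA_K)^{\frac12}
\ls\lambda^2H^{-2\gamma+2\delta}.
\]

{\bf Case c):} $K_2>c_0H$ and $L\le c_0K$. Write $\sigma_0=\sigma_1+\Omega q_1$,
where
\[
\sigma_1=\sigma_0\,\chi\Big(\frac\Omega{c_0HK}\Big),\qquad
q_1=\frac{\sigma_0}\Omega\Big(1-\chi\Big(\frac\Omega{c_0HK}\Big)\Big).
\]
The quantity $\Omega/(HK)$ is a polynomial with bounded coefficients in the bounded
variables $(n_1+n_2)/H$, $(n_1-n_2)/K$, $n_3/K$, $n_4/K$. Thus
$\|\sigma_1\|\ls F(K)$ and $\|q_1\|\ls F(K)/(HK)$. Moreover,
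\[
\frac{F(K)}K\ls\frac{F(H)}H\max\Big(1,\frac HN\Big)^{\max(0,1-2s)},
\]
and $1-2s<\frac13$. So $q_1$ satisfies \eqref{qbound}.

It remains to treat $\sigma_1$. Write each integral in $\Lambda(\sigma_1)$ as
\[
\sum_k\big\la\pi_k(\pi_{n_1}u_{K_1}\,\pi_{n_3}u_K),\
\pi_{n_2}u_{K_2}\,\pi_{n_4}u_L\big\ra .
\]
Only $|k-n_2|<2L$ contributes. On the support of $\sigma_1$ this gives
\[
|n_1^2+n_3^2-k^2|\le|\Omega|+n_4^2+|n_2^2-k^2|\le18c_0HK\le\frac{HK}{48}\le n_1n_3 .
\]
So the first product may be replaced by its transversal part. After this replacement
we expand $\sigma_1$ into exponentials, and apply \eqref{B3} and \eqref{B1}:
\[
\Big|\int_I\Lambda(\sigma_1)\dd t\Big|
\ls H^{2\delta}F(K)\epsilon_KA_K^{\frac12}\cdot\epsilon_H^2A_H^{\frac12}.
\]
Now $F(K)\epsilon_K\sim\lambda F(K)^{1/2}$. Also
$F(K)A_K\ls F(H)\lambda^{1/2}$, because $N\ge\lambda^{3/2}$. By \eqref{env}, the
right side is therefore at most a constant times
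\begin{equation}\label{worst}
H^{2\delta}\lambda F(H)^{\frac12}\epsilon_H^2\lambda^{\frac12}
\sim H^{2\delta}\lambda^2\cdot\epsilon_H\lambda^{\frac12}
\ls\lambda^2H^{-\gamma+2\delta}.
\end{equation}
This proves \eqref{goal} and the proposition.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $u$ be a smooth solution, and let $N$ be large in terms of $s$, $M$, and
$\|u_0\|_{H^s}$. We have $N^{2-2s}=\lambda^2N^{-6\gamma}$ and
$\lambda^{-20\delta}\ge N^{-2\gamma/15}$. By \eqref{coerc}, \eqref{hyp} holds with
strict inequality at $t=0$.

Suppose that \eqref{hyp} holds on $[0,t]$, where $t\le N^{\gamma/4}$. Apply
Proposition~\ref{incr} on consecutive intervals of length at most one. With
\eqref{coerc}, this gives
\[
\la F(D)u(t),u(t)\ra\ls1+\lambda^2N^{-6\gamma}\|u_0\|_{H^s}^2+\lambda^2N^{-\gamma/4}.
\]
For large $N$ the left side is thus at most $\frac12\lambda^{2-20\delta}$. By
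continuity and (A), the solution exists on $[0,N^{\gamma/4}]$, and there
$\|u(t)\|_{H^s}\ls\lambda\le N^{2/3}$.

Taking $N\sim(1+t)^{4/\gamma}$ gives the growth exponent
$8/(3\gamma)=32/(3s-1)$. Negative times follow by time reversal. General data in
$H^s$ are approximated by their spectral truncations, whose mass is no larger, and
(A) lets us pass to the limit.
\end{proof}

\section{Open problems}\label{s7}

\subsection{The remaining range}
We expect the global theory to extend to the local threshold.

\begin{conj}
Theorem~\ref{thm3} holds for every $s>\frac14$, with some polynomial bound.
\end{conj}

The most serious obstacle in our argument is the factor $\epsilon_H\lambda^{1/2}$ in
\eqref{worst}. It comes from resonant interactions of three waves of frequency $N$
with one wave of frequency $\lambda$. With $\lambda\approx N^{1-s}$ this factor is
$N^{(1-3s)/2}$, which is small only for $s>\frac13$. We bounded these interactions
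by a product of two bilinear norms. A trilinear estimate for the three transversal
waves might do better.

\subsection{Zoll surfaces}
The local theory of \cite{BGT05} holds for $s>\frac14$ on every Zoll surface. Our
proof of Theorem~\ref{thm1} relies on the exact identity in Lemma~\ref{CG}, which is
not available there. It would be interesting to find a substitute and to extend
Theorem~\ref{thm3} to this class.

\end{document}
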